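\documentclass[amsmath,amssymb,pra]{revtex4}
\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\vrho}{\boldsymbol\rho}
\newcommand{\kr}{k_{\rm r}}
\newcommand{\kL}{k_{\rm L}}

\begin{document}

\title{Exact Stability Spectra of Dipolar Bose Gases in the Soft-Roton Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the lattice depth at which a quasi-two-dimensional dipolar Bose-Einstein condensate becomes dynamically unstable. Our formulas are exact within mean-field theory as the roton energy $\Delta$ tends to zero. For zero or weak polarization tilt they are also global: no deeper lattice supports a stable condensate with a given periodic cell, however strongly it is modulated. Without tilt, the stability boundary in a one-dimensional lattice determines the whole dispersion up to twice the roton momentum, and its minimum scales as $\Delta^4$. We obtain the tilts at which further dips appear, and show that at fixed tilt their depths scale as $\Delta^3$, $\Delta^2$, $\Delta^{3/2}$, and $\Delta$. In a triangular lattice the resonant depths stand in universal ratios, including a factor of three between blue and red detuning.
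\end{abstract}

\maketitle

\section{Introduction}

Gases of strongly magnetic atoms allow a superfluid to be brought continuously to the edge of a finite-wavelength instability. A dipolar Bose-Einstein condensate (dBEC) that is confined along its polarization axis develops a roton minimum \cite{Santos}, whose energy $\Delta$ can be lowered to zero by tuning the scattering length. The roton has been detected through its unstable growth \cite{Chomaz} and by Bragg spectroscopy \cite{Petter}. In mean-field simulations the resulting density waves collapse \cite{Komineas}, whereas additional repulsion at high density can stabilize them as supersolids \cite{Lu,Supersolid}.

A static optical lattice is a natural probe of this soft mode. Corson, Wilson, and Bohn proposed to record the depth $s_c$ at which a lattice of spacing $\lambda_{\rm L}$ destabilizes the gas, first in a tube \cite{Corson1} and then in a quasi-two-dimensional (q2D) layer \cite{Corson2}. Their numerical q2D spectra have a dip at the roton wavelength $\lambda_{\rm rot}$, further dips at $\lambda_{\rm rot}/2$ and $2\lambda_{\rm rot}$ for tilted dipoles, and three dips in a triangular lattice. They traced these features to amplification of the lattice by the mean field and to the mode matching of rotons. That analysis locates the dips. It does not give their depths, the boundary between them, or the tilts at which they appear, and it leaves open whether some other state is stable above the boundary. Later work has extracted the dispersion from the linear density response to a lattice \cite{Bisset} and has mapped supersolid ground states in lattices numerically \cite{Guo}. We know of no analytic expression for $s_c$.

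Related problems arise when a dissipative pattern-forming system is forced periodically in space. The oblique instabilities induced by one-dimensional forcing \cite{Meron}, the competition of stripes with hexagons \cite{Peter}, and the destabilizing role of a conserved density \cite{Matthews} all have counterparts below. We borrow the method of amplitude equations from that literature. Such equations describe only weakly modulated states, so a separate argument is needed to exclude all others.

The purpose of this article is to solve the model of Ref.~\cite{Corson2} in the limit $\Delta\to0$. The main results are the global boundary (\ref{eq:main}) for a 1D lattice, the hierarchy (\ref{eq:fixed}) for fixed tilt, and the universal depths (\ref{eq:tri}) for a triangular lattice. Section~\ref{sec:form} sets up the model. Section~\ref{sec:pert} shows that stability itself forces the modulation to be weak, and reduces the problem to finitely many modes. Section~\ref{sec:spectra} derives the spectra, and Sec.~\ref{sec:concl} discusses their scope.

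\section{Mean-Field Formalism}\label{sec:form}

We measure lengths and energies in the oscillator units of the tight trap along $\hat z$, and use the single-mode approximation. Angle brackets denote averages over the plane. We normalize $\langle\psi^2\rangle=1$ and write $n=\psi^2=1+f$. The Gross-Pitaevskii equation is
\begin{equation}\label{eq:GP}
-\tfrac12\nabla^2\psi+(U+Wn)\psi=\mu\psi ,
\end{equation}
where $U$ is the lattice and $W$ multiplies each Fourier component by the areal density $n_{2D}$ times the q2D interaction \cite{Interaction}. For dipoles tilted by $\alpha<90^\circ$ towards $\hat y$,
\begin{equation}\label{eq:W}
W(\vec k)=w-b\Big(1-\tan^2\!\alpha\,\frac{k_y^2}{k^2}\Big)\mathcal G(k),\qquad
\mathcal G(k)=\sqrt{\frac\pi2}\,k\,e^{k^2/2}\,{\rm erfc}\frac{k}{\sqrt2}=\int d\nu(t)\frac{k^2}{k^2+t^2}.
\end{equation}
Here $\nu$ is the standard normal distribution, $w=\sqrt{8\pi}\,n_{2D}[a_s+a_{dd}(3\cos^2\alpha-1)]$, and $b=3\sqrt{8\pi}\,n_{2D}a_{dd}\cos^2\alpha>0$. The function $W$ is bounded and continuous.

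The uniform gas has the dispersion $\omega^2=k^2\varepsilon/2$, where $\varepsilon(\vec k)=k^2/2+2W(\vec k)$ is the Hartree-Fock energy. Along $\hat x$, $\varepsilon$ is strictly convex in $k^2$. It has a single minimum $\delta$, at the wave number $\kr>0$ for which
\[
d\tilde\nu=\frac{4bt^2\,d\nu}{(\kr^2+t^2)^2}
\]
has unit mass. Subtracting the minimum gives
\begin{equation}\label{eq:eps}
\varepsilon(\vec k)=\delta+\varepsilon_0(k)+2b\tan^2\!\alpha\,\frac{k_y^2}{k^2}\,\mathcal G(k),\qquad
\varepsilon_0(k)=\frac{(k^2-\kr^2)^2}{2}\int\frac{d\tilde\nu(t)}{k^2+t^2}.
\end{equation}
In particular $0<\varepsilon_0(0)<\infty$, and
\begin{equation}\label{eq:epsbound}
\varepsilon_0(k)<\frac{(k^2-\kr^2)^2}{2k^2}\qquad(k\neq\kr).
\end{equation}
We hold $b$, and hence $\kr$, fixed and let $\delta\to0^+$ by tuning $a_s$. Then $\Delta^2=\kr^2\delta/2+O(\delta^2)$ and $\lambda_{\rm rot}\to2\pi/\kr$.

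We call the circle $k=\kr$ the ring. On it, $\varepsilon=\delta+\varepsilon_\perp\sin^2\theta$, where $\theta$ is the angle from $\hat x$ and $\varepsilon_\perp=2b\tan^2\!\alpha\,\mathcal G(\kr)$. There are two natural limits. For \emph{weak tilt}, the ratio $\zeta=\varepsilon_\perp/\delta\ge0$ is held fixed and the whole ring is soft. We then write $d(\vec k)=1+\zeta\sin^2\theta$. For \emph{fixed tilt}, $\alpha>0$ is held fixed and only $\pm\kr\hat x$ are soft.

By a condensate we mean a smooth, positive, periodic solution of Eq.~(\ref{eq:GP}). Its cell may be any fixed supercell of the lattice, so states that break the lattice symmetry are included. For a 1D lattice the cell has a fixed number of periods along $x$ and any fixed length along $y$. We denote its reciprocal vectors by $\vec G$. A condensate is stable if its Bogoliubov energies are real for every Bloch vector in the plane.

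The squared energies are the eigenvalues of $L_-L_+$, where $L_-=-\frac12\nabla^2+U+Wn-\mu$ and $L_+=L_-+2\psi W\psi$. Since $L_-\psi=0$ and $\psi>0$, the operator $L_-$ is positive definite at every nonzero Bloch vector. There $L_-L_+$ has the spectrum of $L_-^{1/2}L_+L_-^{1/2}$, and the energies are real exactly when $L_+\ge0$. By continuity in the Bloch vector, stability is therefore equivalent to
\begin{equation}\label{eq:Q}
Q[\chi]=\langle\psi\chi^*L_+\psi\chi\rangle=\tfrac12\langle n|\nabla\chi|^2\rangle+2\langle n\chi^*\,W(n\chi)\rangle\ge0
\end{equation}
for all Bloch waves $\chi$.

For expansions it is convenient to use density variables, as in Refs.~\cite{Density}. Dividing Eq.~(\ref{eq:GP}) by $\psi$ gives
\begin{equation}\label{eq:dens}
\varepsilon(\vec G)f_{\vec G}+2U_{\vec G}=N_{\vec G}\quad(\vec G\ne0),\qquad N=-\frac{f\nabla^2f}{2n}-\frac{|\nabla f|^2}{4n^2}.
\end{equation}
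With $h=n\chi$ we have $Q=\langle h^*Mh\rangle$, where
\begin{equation}\label{eq:M}
Mh=2Wh-\tfrac12\nabla\cdot\frac{\nabla h}{n}+\tfrac12\Big(\frac{\nabla^2n}{n^2}-\frac{|\nabla n|^2}{n^3}\Big)h .
\end{equation}

\section{Perturbation Theory}\label{sec:pert}

Both $N$ and $M$ are analytic in $f$ when $\|f\|\equiv\sum_{\vec G}(1+G^2)|f_{\vec G}|<1$. Their expansions are
\begin{align}
N_{\vec G}&=\tfrac12\sum_{\vec G'}\tau(\vec G,\vec G')f_{\vec G'}f_{\vec G-\vec G'}+\tfrac12\big[f^2\nabla^2f+f|\nabla f|^2\big]_{\vec G}+O(\|f\|^4),\label{eq:Nexp}\\
M_{\vec k\vec k'}&=\varepsilon(\vec k)\,1_{\vec k\vec k'}-\tau(\vec k,\vec k')f_{\vec k-\vec k'}+\tfrac12\big[\vec k\cdot\vec k'f^2-2f\nabla^2f-|\nabla f|^2\big]_{\vec k-\vec k'}+O(\|f\|^3),\label{eq:Mexp}
\end{align}
with a vertex that does not depend on the interaction,
\begin{equation}
\tau(\vec k,\vec k')=\tfrac14\big(k^2+k'^2+|\vec k-\vec k'|^2\big).
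\end{equation}
The remainder of $N$ is bounded in the sum over $\vec G$, and that of $M$ as a quadratic form relative to $1+k^2$. For two ring points joined by a chord $\vec G$, the vertex is $\tau_G=(2\kr^2+G^2)/4$. We write $\tau_{\rm r}=3\kr^2/4$ for its value at $G=\kr$.

\paragraph*{Stable condensates are weakly modulated.}
Assume weak tilt and $\kr\le2$. (The parameters of Ref.~\cite{Corson2} give $\kr\approx0.9$.) Let $U=su$, where $u\neq0$ has zero mean and finitely many harmonics, and let $s$ be arbitrary. We claim that for small $\delta$ every stable condensate obeys
\begin{equation}\label{eq:apriori}
|s|+\|f\|\le C\sqrt\delta,\qquad |f_{\vec G}|\le C\delta\quad\text{for } G\le2\kr .
\end{equation}
If $u$ has a harmonic with $G\le2\kr$, then also $|s|+\|f\|\le C\delta$. The constants are uniform over compact families of lattices and cells.

To prove this, we insert the Feynman trial function \cite{Feynman} $\chi=e^{i\vec k\cdot\vrho}$ into Eq.~(\ref{eq:Q}). With no assumption on the size of $f$,
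\begin{equation}\label{eq:Feyn}
0\le\varepsilon(\vec k)+2\sum_{\vec G\neq0}|f_{\vec G}|^2\,W(\vec k+\vec G).
\end{equation}
We average this over $\vec k$ on the ring. Uniformly in its argument, $W=W_0+O(\delta)$, where $W_0$ is the interaction at $\delta=\alpha=0$. The conditions $\varepsilon_0(\kr)=\varepsilon_0'(\kr)=0$ give
\begin{equation}\label{eq:W0}
W_0(k)=b\int d\nu\Big[\frac{t^2}{k^2+t^2}-1+\frac1{(1+z^2)^2}\Big],\qquad z=\frac{|t|}{\kr}.
\end{equation}
The ring average of $t^2/(|\vec k+\vec G|^2+t^2)$ equals
\[
t^2\big[(G^2+t^2-\kr^2)^2+4\kr^2t^2\big]^{-1/2}.
\]
This is at most $z/2$ for $z\le1$ and at most $z^2/(1+z^2)$ for $z\ge1$. For every $\vec G$, the ring average of $W_0(\vec k+\vec G)$ is thus at most $-b\int d\nu\,R(z)$, where
\[
R(z)=\begin{cases}1-(1+z^2)^{-2}-z/2,& z\le1,\\ z^2/(1+z^2)^2,& z\geq1.\end{cases}
\]
On $[0,0.3]$ we have $R\ge7z^2/4-z/2$, whose negative part has area $1/147$. On $[0.3,1]$, $R$ is positive and increasing, because $4z/(1+z^2)^3\ge1/2$ there. Finally $R(1/2)=0.11$. For $\kr\le2$ it follows that
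\[
\int_0^\infty e^{-\kr^2z^2/2}R(z)\,dz\ge0.055\,e^{-2}-\frac1{147}>0 .
\]
The averaged interaction is therefore bounded above by a negative constant. Equation (\ref{eq:Feyn}) then gives $\eta^2\equiv\langle f^2\rangle\le C\delta$.

Next we write Eq.~(\ref{eq:GP}) as $\nabla^2\psi=2V\psi$, with $V=su+Wf-\mu'$ and $\mu'=\mu-w$, and note that $|\psi-1|\le|f|$. Averaging the equation gives $\mu'=O(\eta+|s|\eta)$. Averaging it against $u$ gives
\[
s\langle u^2\psi\rangle=\tfrac12\langle\psi\nabla^2u\rangle-\langle u\psi Wf\rangle+\mu'\langle u\psi\rangle=O(\eta+|s|\eta^2).
\]
Since $\langle u^2\psi\rangle=\langle u^2\rangle+O(\eta)$, both $s$ and the $L^2$ norm of $V$ are $O(\eta)$.

In two dimensions the Sobolev space $H^2$ is an algebra of bounded functions. The equation thus gives $\|\psi-1\|_{H^2}\le C\eta(1+\|\psi-1\|_{H^2})$, so $\psi-1$, $f$, and $V$ are $O(\eta)$ in $H^2$. Using the equation again shows that $f=O(\eta)$ in $H^4$, and hence $\|f\|=O(\sqrt\delta)$.

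The expansion (\ref{eq:Mexp}) now applies. Any $\vec G$ with $G\le2\kr$ is a chord $\vec k-\vec k'$ of the ring. Nonnegativity of the corresponding $2\times2$ block of $M$ requires
\begin{equation}\label{eq:pair0}
\tau_G|f_{\vec G}|\le\delta\sqrt{d(\vec k)d(\vec k')}+O(\|f\|^2),
\end{equation}
which completes Eq.~(\ref{eq:apriori}). If $u$ has a harmonic with $G\le2\kr$, Eq.~(\ref{eq:dens}) for that harmonic gives $s=O(\delta)$. For $G>2\kr$ we have $\varepsilon\ge c(1+G^2)$, so summing Eq.~(\ref{eq:dens}) over these vectors gives $\|f\|=O(\delta)$. This proves the claim.

\paragraph*{Reduction to the ring.}
Keep these assumptions, with a harmonic in $G\le2\kr$. Consider a sequence $\delta\to0$ along which the lattice and cell converge. After passing to a subsequence, define
\begin{equation}
F=\lim\frac f\delta,\qquad H_{\vec G}=-\lim\frac{2U_{\vec G}}{\delta\,\varepsilon(\vec G)},\qquad D_{\vec G}=\lim\frac{\varepsilon(\vec G)}{\delta}.
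\end{equation}
Finitely many $\vec G$ tend to the ring, and for these $d(\vec G)\le D_{\vec G}\le\infty$. For all the others, $(1+G^2)\delta/\varepsilon(\vec G)\to0$ uniformly. Equation (\ref{eq:dens}) becomes the finite system
\begin{equation}\label{eq:red}
F_{\vec G}=H_{\vec G}+\frac1{2D_{\vec G}}\sum_{\vec G'}\tau(\vec G,\vec G')F_{\vec G'}F_{\vec G-\vec G'} .
\end{equation}
On each set of ring points that differ by reciprocal vectors, we define the matrix
\begin{equation}\label{eq:K}
K_{\vec k\vec k'}=d(\vec k)\,1_{\vec k\vec k'}-\tau(\vec k,\vec k')F_{\vec k-\vec k'} .
\end{equation}
These objects control stability in both directions.

(i) \emph{Any sequence of stable condensates has a subsequence whose limit $F$ solves Eq.~(\ref{eq:red}). If $\vec G=\vec k-\vec k'$ is a chord of the ring, with $G\le2\kr$ along the sequence, then}
\begin{equation}\label{eq:pair}
\tau_G|F_{\vec G}|\le\sqrt{d(\vec k)d(\vec k')} .
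\end{equation}
\emph{If the lattice geometry does not depend on $\delta$, then $K\ge0$.}
Indeed, $f/\delta$ is bounded by the previous result, and $H$ is bounded by Eq.~(\ref{eq:dens}). The components off the ring converge in norm to $H$, and the finitely many others converge along a subsequence. The inequalities follow by restricting $M/\delta$ to ring points.

(ii) \emph{If $F$ solves Eq.~(\ref{eq:red}) and every $K$ is positive definite, then for small $\delta$ there is a stable condensate with $f/\delta\to F$.}
The Jacobian of Eq.~(\ref{eq:red}) is invertible if the matrix $D_{\vec G}1_{\vec G\vec G'}-\tau(\vec G,\vec G')F_{\vec G-\vec G'}$ is invertible on the vectors with finite $D_{\vec G}$. This matrix is bounded below by a principal submatrix of $K$. The implicit function theorem therefore supplies the condensate.

Suppose that it were unstable along a subsequence. There would be normalized Bloch waves $h$, with convergent Bloch vectors, such that $\langle h^*Mh\rangle<0$. By Eq.~(\ref{eq:Mexp}), $\langle h^*\varepsilon h\rangle\le C\delta\langle h^*(1+k^2)h\rangle$. Hence $h$ concentrates, in the $H^1$ norm, on the finitely many modes that tend to the ring, and a subsequence has a normalized limit $h_\infty$. Then $\liminf\langle h^*Mh\rangle/\delta\ge h_\infty^\dagger Kh_\infty>0$, which is a contradiction.

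\paragraph*{Second-order shifts.}
Some thresholds occur at $\|f\|\sim\sqrt\delta$. For either kind of tilt, split the modes at a given Bloch vector into soft modes (s), lying in a small fixed neighborhood of the soft set, and hard modes (h). The block $M_{\rm hh}$ is positive for small $\|f\|$. Thus $M\ge0$ exactly when
\[
S=M_{\rm ss}-M_{\rm sh}M_{\rm hh}^{-1}M_{\rm hs}\ge0 .
\]
The matrix $S$ is analytic in $f$, with coefficients that are continuous in $\delta$ and in the Bloch vector. Since $\varepsilon$ grows quadratically away from the soft set, we may evaluate the leading coefficient on that set, at $\delta=0$. The resulting error in the lowest eigenvalue is of smaller order than the term retained. If $f=2\varphi\cos(\vec q\cdot\vrho)+O(\varphi^2)$ and $\vec k\pm\vec q$ are hard, Eq.~(\ref{eq:Mexp}) gives
\begin{equation}\label{eq:Pi}
S_{\vec k\vec k}=\varepsilon(\vec k)-\Pi(\vec k,\vec q)\varphi^2+o(\varphi^2),\qquad
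\Pi(\vec k,\vec q)=\sum_\pm\frac{\tau(\vec k,\vec k\pm\vec q)^2}{\varepsilon(\vec k\pm\vec q)}\bigg|_{\delta=0}-\kr^2-q^2 .
\end{equation}

\section{Stability Spectra}\label{sec:spectra}

We write $s_c\simeq s_*$ if the following holds for every $\xi\in(0,1)$ and all sufficiently small $\delta$. A stable condensate exists at every depth up to $(1-\xi)s_*$, and none exists at any depth above $(1+\xi)s_*$.

\subsection{One-Dimensional Lattice}

Let $U=s\cos\kL x$ with $s\ge0$, and set $\varepsilon_{\rm L}=\varepsilon(\kL\hat x)$. For weak tilt and $\kr\le2$, the stability boundary is
\begin{equation}\label{eq:main}
\boxed{\;s_c\simeq\min(s_1,s_2),\qquad
\begin{aligned}
s_1&=\frac{4\varepsilon_{\rm L}}{2\kr^2+\kL^2}\Big[\delta+\varepsilon_\perp\Big(1-\frac{\kL^2}{4\kr^2}\Big)\Big],\\
s_2&=\frac{8\varepsilon_{\rm L}}{3\kr^2}\sqrt{\varepsilon(2\kL\hat x)\big(\delta+\tfrac34\varepsilon_\perp\big)} .
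\end{aligned}\;}
\end{equation}
This holds uniformly for $\kL$ in compact subsets of $(0,2\kr]$, so it includes the shapes of the resonances. The second expression is the smaller one only near $\kL=\kr/2$.

To derive Eq.~(\ref{eq:main}), take any sequence with $\delta\to0$ and convergent $\kL$. The only nonzero sources are $H_{\pm\kL\hat x}=H=-\lim s/(\delta\varepsilon_{\rm L})$. The chord $\kL\hat x$ has $d=d_{\rm L}\equiv1+\zeta(1-\kL^2/4\kr^2)$ at both ends. Consequently $s/s_1\to\tau_{\kL}|H|/d_{\rm L}$.

We first show that stability requires $s\le(1+o(1))\min(s_1,s_2)$. If the limiting $\kL$ differs from $\kr$, then $F_{\kL\hat x}=H$, and Eq.~(\ref{eq:pair}) gives the bound by $s_1$. It remains to treat the resonances $\kL\to\kr$ and $2\kL\to\kr$.

Two ring vectors add up to a third only if they meet at $120^\circ$. Ring components therefore couple among themselves in triads $\vec G_1+\vec G_2+\vec G_3=0$. With $X_j=\tau_{\rm r}F_{\vec G_j}$, Eq.~(\ref{eq:red}) reads
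\begin{equation}\label{eq:triad}
X_1=Y_1+\frac{X_2^*X_3^*}{D_1}\qquad\text{and cyclic permutations.}
\end{equation}
Here $Y_j$ collects the direct source and the terms that involve components off the ring. If $\vec G_j$ is not a reciprocal vector of the cell, then $X_j=0$. Take $\vec G_1=\kr\hat x$, and let $d_*=1+3\zeta/4$. Then
\[
Y_1=\tau_{\rm r}H\quad(\kL\to\kr),\qquad Y_1=\frac{9\kr^4H^2}{64D_1}\quad(2\kL\to\kr).
\]
In both cases $Y_2=Y_3=0$, since $\vec G_{2,3}\pm\kr\hat x/2$ do not lie on the ring. Eliminating $X_2$ gives
\[
Y_1=X_1\Big(1-\frac{|X_3|^2}{D_1D_2}\Big).
\]
Equation (\ref{eq:pair}) requires $|X_1|\le d_*$ and $|X_3|^2\le d_*$, while $D_1\ge1$ and $D_2\ge d_*$. The bracket thus lies in $[0,1]$, and $|Y_1|\le d_*$. For $\kL\to\kr$ this is the bound by $s_1$, and for $2\kL\to\kr$ it is the bound by $s_2$. If $2\kL$ does not tend to $\kr$, then $s_2/s_1\to\infty$ and there is nothing more to prove.

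Conversely, suppose that $s\le(1-\xi)\min(s_1,s_2)$. Set $F_{\pm\kL\hat x}=H$. If $2\kL\to\kr$, also set $F_{\pm2\kL\hat x}=3\kr^2H^2/(16D_1)$. With all other components zero, this solves Eq.~(\ref{eq:red}). The matrix $K$ now couples only points with equal $k_y$, and a line meets the ring at most twice. Positivity of $K$ is therefore the strict form of Eq.~(\ref{eq:pair}), which holds by the assumption on $s$. Statement (ii) completes the derivation.

For fixed $\kL>2\kr$ no two rotons are matched, and the boundary rises to order $\sqrt\delta$:
\begin{equation}\label{eq:short}
s_c\simeq\varepsilon_{\rm L}\min_{\theta}\bigg[\frac{\delta+\varepsilon_\perp\sin^2\theta}{\Pi(\vec k,\kL\hat x)}\bigg]^{1/2}.
\end{equation}
The minimum runs over ring points $\vec k$ with $\Pi>0$. Such points exist. The inequality $\tau^2/\varepsilon\ge2\tau-\varepsilon$ gives $\Pi\ge-2\sum_\pm W_0(\vec k\pm\vec q)$, which is positive at $\theta=90^\circ$ because $W_0$ is decreasing and $W_0(\kr)=-\kr^2/4$.

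To derive Eq.~(\ref{eq:short}), note that by Eqs.~(\ref{eq:apriori}) and (\ref{eq:dens}) every stable condensate has $f=2\varphi\cos\kL x+O(\delta)$, with $\varphi=-s/\varepsilon_{\rm L}$. Take the trial wave $h$ with amplitude $1$ at $\vec k$ and amplitudes $\tau\varphi/\varepsilon$ at $\vec k\pm\kL\hat x$. It gives $Q=\varepsilon(\vec k)-\Pi\varphi^2+O(\delta^{3/2})$, which proves the upper bound. For the lower bound, all harmonics of the lattice are hard, so the implicit function theorem gives a $y$-independent solution with the lattice period. Its matrix $S$ is the scalar (\ref{eq:Pi}).

Equation (\ref{eq:main}) has several consequences. Without tilt, $s_2/s_1\to3/2$ at $\kL=\kr/2$, so the overtone never sets the threshold. This accounts for the absence of a dip at $2\lambda_{\rm rot}$ in the untilted spectrum of Ref.~\cite{Corson2}. The untilted boundary is $s_1$ alone, and its minimum is
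\begin{equation}\label{eq:center}
s_c(\kr)\simeq\frac{4\delta^2}{3\kr^2}\simeq\frac{2\Delta^4}{3E_{\rm r}^3},\qquad E_{\rm r}=\frac{\kr^2}2 .
\end{equation}
The position of the dip gives $\kr$, and its depth gives $\Delta$. The rest of the curve can then be inverted, with relative error $o(1)$:
\begin{equation}\label{eq:invert}
\omega(k)^2\simeq\frac{k^2(2\kr^2+k^2)\,s_c(k)}{4\kr\sqrt{3s_c(\kr)}},\qquad0<k\le2\kr .
\end{equation}
The stability boundary thus determines the phonon, maxon, and roton parts of the dispersion. Unlike the method of Ref.~\cite{Bisset}, this requires no measurement of the density response.

With tilt, the dip at $2\lambda_{\rm rot}$ appears when $s_2<s_1$ at $\kL=\kr/2$. This condition is $225\zeta^2+48\zeta-320>0$, or
\begin{equation}\label{eq:zeta}
\frac{\varepsilon_\perp}{\delta}>\frac{8(3\sqrt{14}-1)}{75}\approx1.09 .
\end{equation}
The threshold is a pure number. The dip at $\lambda_{\rm rot}/2$ appears when $s_1$ has negative slope at its endpoint $\kL=2\kr$. Differentiation gives the condition
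\[
\frac{\varepsilon_\perp}{\delta}>\frac{\kr\,\varepsilon_0'(2\kr)}{\varepsilon_0(2\kr)}-\frac23 .
\]

We now turn to fixed tilt, for any $\kr$ and fixed $\kL$. Here we follow the branch of even, $y$-independent, lattice-periodic condensates that starts from the uniform gas. Let $s_b$ be the depth at which this branch first loses stability. With relative error $o(1)$,
\begin{equation}\label{eq:fixed}
s_b\simeq\begin{cases}
\kappa\,\delta^{3/2}, & \lambda_{\rm L}=\lambda_{\rm rot},\\[3pt]
\dfrac{2\varepsilon_0(2\kr)}{3\kr^2}\,\delta, & \lambda_{\rm L}=\lambda_{\rm rot}/2,\\[8pt]
\dfrac{4\varepsilon_0(\kr/2)}{\kr}\sqrt{\dfrac\kappa3}\;\delta^{3/4}, & \lambda_{\rm L}=2\lambda_{\rm rot},\\[8pt]
\varepsilon_0(\kr/3)\big[\Pi+(|c_3|/\kappa)^{2/3}\big]^{-1/2}\,\delta^{1/2}, & \lambda_{\rm L}=3\lambda_{\rm rot},\\[4pt]
\varepsilon_0(\kL)\,\Pi^{-1/2}\,\delta^{1/2}, & \text{otherwise, if }\Pi>0 .
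\end{cases}
\end{equation}
Here $\Pi=\Pi(\kr\hat x,\kL\hat x)$, and
\begin{equation}\label{eq:consts}
g=\frac{9\kr^4}{8\varepsilon_0(2\kr)}-\kr^2,\qquad
\beta=\frac{\kr^4}{2\varepsilon_0(0)},\qquad
\kappa=\frac{2g+\beta}{(3g+\beta)^{3/2}},\qquad
c_3=\frac{\kr^2}{9}\Big[\frac{7\kr^2}{24\,\varepsilon_0(2\kr/3)}-1\Big].
\end{equation}
In terms of the roton energy, the four resonant depths scale as $\Delta^3$, $\Delta^2$, $\Delta^{3/2}$, and $\Delta$. The dip at $3\lambda_{\rm rot}$ lowers the background by a finite factor unless $c_3$ vanishes. No higher subharmonic produces a dip at leading order.

The signs needed in the derivation follow from Eq.~(\ref{eq:epsbound}). At $k=2\kr$ it gives $g>0$. With $v=\kL/\kr\ne1,2$, it also gives
\[
\Pi>\kr^2\,\frac{(v^2-1)(3v^4-5v^2-4)}{v^2(4-v^2)^2}.
\]
Thus $\Pi>0$ for $v<1$ and for $v>1.51$.

Suppose first that no multiple of $\kL$ equals $\kr$. The branch is then $f=2\varphi\cos\kL x+O(\varphi^2)$, with $\varphi=-s/\varepsilon_{\rm L}$, on an interval of $s$ that does not depend on $\delta$. For $\kL=2\kr$, the lowest eigenvalue of $S$ is $\delta-\frac32\kr^2|\varphi|+o(\varphi)$, which gives the second line of Eq.~(\ref{eq:fixed}). Otherwise the two soft modes are either uncoupled or coupled at third or higher order. Equation (\ref{eq:Pi}) then gives the last line. If $\Pi\le0$, it shows instead that $s_b/\sqrt\delta\to\infty$.

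Now let $\kL=\kr/m$ with integer $m$, and let $A=f_{\kr\hat x}$, which is real. Put $\varphi=-s/\varepsilon_{\rm L}$ for $m\ge2$, and $\varphi=0$ for $m=1$. The implicit function theorem expresses all other harmonics analytically in $A$ and $\varphi$. In particular, $f_{2\kr\hat x}=3\kr^2A^2/[4\varepsilon_0(2\kr)]$ at second order.

Both soft modes $\pm\kr\hat x$ have zero Bloch vector. The mode $\vec k=0$ must be kept among the hard modes, because it is the limit of long-wavelength compressions. Up to $o(A^2+\varphi^2)$,
\begin{equation}
S_{++}=S_{--}=y-(2g+\tfrac12\beta)A^2,\qquad S_{+-}=-(g+\tfrac12\beta)A^2,\qquad y\equiv\delta-\Pi\varphi^2 ,
\end{equation}
where $y=\delta$ for $m=1$. The diagonal entries are Eq.~(\ref{eq:Pi}) applied to the two modulations. The three contributions to $S_{+-}/A^2$ are $-9\kr^4/[8\varepsilon_0(2\kr)]$ from $f_{2\kr\hat x}$, $+\kr^2$ from the quadratic term of Eq.~(\ref{eq:Mexp}), and $-\beta/2$ from the intermediate mode $\vec k=0$. Since $g>0$, the stability condition is
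\begin{equation}\label{eq:stabA}
(3g+\beta)A^2\le y .
\end{equation}
Because $\Pi>0$ for $m\ge2$, this forces $A,\varphi=O(\sqrt\delta)$. A stable branch therefore cannot leave the range of the expansion.

Inserting the hard harmonics into Eq.~(\ref{eq:dens}) at $\vec G=\kr\hat x$, and using Eq.~(\ref{eq:Nexp}), we find
\begin{equation}\label{eq:amp}
yA-gA^3=J+O(\delta^2),\qquad
J=\begin{cases}-s,&m=1,\\ 3\kr^2\varphi^2/16,&m=2,\\ c_3\varphi^3,&m=3,\\ 0,&m\ge4.\end{cases}
\end{equation}
Momentum conservation allows no other terms of degree three or less. The coefficient $c_3$ is the sum of $21\kL^4/[8\varepsilon_0(2\kL)]$, from the second harmonic, and $-\kL^2$, from the cubic term of $N$.

The left side of Eq.~(\ref{eq:amp}) is strictly increasing on the interval (\ref{eq:stabA}), and it reaches $\pm\kappa y^{3/2}$ at the ends. The branch is thus a simple, stable root while $|J|<\kappa y^{3/2}$, and it has no stable continuation beyond that point. For $m=2$ this occurs at $\varphi^2=O(\delta^{3/2})$, so $y\simeq\delta$. For $m\ge4$ it occurs at $y=0$. Solving for $s$ gives the remaining cases of Eq.~(\ref{eq:fixed}). Since $\beta>0$, the resonant instability has a long wavelength and sets in before the fold at $3gA^2=y$.

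\subsection{Triangular Lattice}

The three-beam lattice of Ref.~\cite{Corson2}, with laser wave number $k_{\rm Las}$ and crossing angle $\gamma$, is
\begin{equation}
U=s\sum_{j=1}^3\cos(\vec q_j\cdot\vrho),\qquad
\vec q_{1,2}=k_{\rm Las}\big(\pm(1+\cos\gamma),\,\sin\gamma\big),\qquad \vec q_3=-\vec q_1-\vec q_2 .
\end{equation}
Thus $q_1=q_2=2k_{\rm Las}\cos(\gamma/2)$ and $q_3=2k_{\rm Las}\sin\gamma$, and the angle between $\vec q_1$ and $-\vec q_2$ is $\gamma$. Red detuning corresponds to $s<0$ and blue detuning to $s>0$. We take $\alpha=0$, $\kr\le2$, and a fixed geometry. The threshold $s_c$ now refers to $|s|$ at a given sign of $s$.

If at least one $\vec q_j$ lies on the ring, then
\begin{equation}\label{eq:tri}
s_c\simeq\vartheta\,\frac{2\Delta^4}{3E_{\rm r}^3},\qquad
\vartheta=\begin{cases}
1/4,&\gamma=60^\circ,\ k_{\rm Las}=\kr/\sqrt3,\ s<0,\\
3/4,&\gamma=60^\circ,\ k_{\rm Las}=\kr/\sqrt3,\ s>0,\\
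2/(3\sqrt3),&\gamma=120^\circ,\ k_{\rm Las}=\kr,\\
1,&\text{in all other cases.}
\end{cases}
\end{equation}

To see this, note that boundedness of $H$ on the resonant harmonic forces $s=O(\delta^2)$. The nonresonant harmonics then drop out, and $F$ is supported on the ring. Equation (\ref{eq:red}) splits into independent triads (\ref{eq:triad}) with $D_j=1$. Each driven component has the source $Y=-\lim\tau_{\rm r}s/\delta^2$, and $\vartheta$ is the critical value of $|Y|$.

For each triad, $K$ acts on the hexagon $\{\pm\vec G_j\}$ and couples neighboring vertices. The product of the couplings around the hexagon is $|X_1X_2X_3|^2\ge0$, so their phases can be gauged away. By the Perron-Frobenius theorem, the lowest eigenvalue then has an eigenvector that is equal on opposite vertices. This reduces $K$ to a $3\times3$ matrix with unit diagonal and off-diagonal entries $-|X_j|$. Its principal minors show that $K\ge0$ exactly when
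\begin{equation}\label{eq:ell}
|X_1|^2+|X_2|^2+|X_3|^2+2|X_1X_2X_3|\le1 ,
\end{equation}
and that $K>0$ when the inequality is strict. There are three patterns of sources.

For sources $(Y,0,0)$, the argument below Eq.~(\ref{eq:triad}) gives $|Y|\le1$. The solution $X=(Y,0,0)$ is strictly stable for $|Y|<1$. This case applies whenever the resonant harmonics belong to different triads.

Sources $(Y,Y,0)$ occur for $\gamma=120^\circ$ and $k_{\rm Las}=\kr$, where $\vec q_1$ and $-\vec q_2$ share a triad. Then $X_3=X_1^*X_2^*$ and
\[
X_1(1-|X_2|^2)=X_2(1-|X_1|^2)=Y .
\]
For $Y\neq0$, both $X_1$ and $X_2$ are real and less than one in modulus. Subtraction gives $(X_1-X_2)(1+X_1X_2)=0$, so $X_1=X_2=X$ and $Y=X-X^3$. Condition (\ref{eq:ell}) becomes $3X^2\le1$, which is solvable exactly for $|Y|\le2/(3\sqrt3)$.

Sources $(Y,Y,Y)$ occur for the resonant equilateral lattice. Subtracting two of the equations gives $X_1-X_2=-X_3^*(X_1-X_2)^*$. Either $X_1=X_2$ or $|X_3|=1$, and in the second case Eq.~(\ref{eq:ell}) forces $X_1=X_2=0$. By symmetry, all three amplitudes equal some $X$, and Eq.~(\ref{eq:ell}) gives $|X|\le1/2$. The imaginary part of $Y=X-X^{*2}$ then shows that $X$ is real. The allowed range is therefore $-3/4\le Y\le1/4$.

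In each case the interior of the range has a strictly stable solution. Statements (i) and (ii) now give Eq.~(\ref{eq:tri}).

Reference \cite{Corson2} attributed the greater depth of its dip near $120^\circ$ to a factor of $2$ in the potential. In the soft-roton limit, two resonant harmonics give the same threshold as one unless they share a triad. The parameters used there place that dip at $\gamma\approx118^\circ$, which suggests that the triad resonance contributes to its depth.

Finally, suppose that no integer combination of the $\vec q_j$ lies on the ring, and that some $q_j\le2\kr$. Then $F=H$ on all such combinations, and $F=H$ is itself a solution of Eq.~(\ref{eq:red}). We apply (i) to the principal submatrices of $K$ whose points differ by these combinations, and (ii) to the solution $F=H$. The result is
\begin{equation}\label{eq:off}
s_c\simeq\frac{\delta}{\Lambda},
\end{equation}
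where $\Lambda$ is the largest eigenvalue of the matrix with entry $-{\rm sgn}(s)\,\tau_{q_j}/\varepsilon_0(q_j)$ between ring points that differ by $\pm\vec q_j$. If the chords share no endpoints, $\Lambda$ is the largest of the ratios $\tau_{q_j}/\varepsilon_0(q_j)$ with $q_j\le2\kr$.

The chords close into a triangle when $k_{\rm Las}=\kr$, because the $\vec q_j$ are differences of the three laser wave vectors. Consider the equilateral lattice with $\kr<q\le2\kr$, where $q=\sqrt3k_{\rm Las}$. Two chords with a common endpoint meet at $60^\circ$ or $120^\circ$, which requires $q=\sqrt3\kr$ or $q=\kr$, respectively. In this range, endpoints are thus shared only at $k_{\rm Las}=\kr$. There the chords form two equilateral triangles, each with adjacency eigenvalues $2,-1,-1$. Hence
\begin{equation}
s_c\simeq\frac{4\delta\,\varepsilon_0(q)}{2\kr^2+q^2}\times\begin{cases}1/2,&k_{\rm Las}=\kr\text{ and }s<0,\\1,&\text{otherwise.}\end{cases}
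\end{equation}
A red-detuned lattice has a dip when the laser wavelength equals the roton wavelength. No harmonic is resonantly amplified there, so this dip, unlike the triangular-lattice features of Ref.~\cite{Corson2}, is due to mode matching alone.

\section{Conclusion}\label{sec:concl}

We have obtained the stability spectra of q2D dipolar condensates in closed form in the soft-roton limit. For weak tilt, stability confines the density modulation to the perturbative regime at every lattice depth, so the calculated boundary has no re-entrant or symmetry-broken stable state above it. The untilted boundary determines the roton energy and the dispersion up to $2\kr$. The tilt-induced dips appear at definite values of $\varepsilon_\perp/\delta$, and at fixed tilt they form a finite hierarchy of power laws. Triangular lattices add resonances whose relative depths are pure numbers.

These results have limits. They are asymptotic, and we have not bounded the corrections at a given finite gap. The global statements assume $\kr\le2$, a nodeless state without currents, and a cell that is held fixed as $\delta\to0$. For fixed tilt we have followed only the branch connected to the uniform gas. The model also neglects the relaxation of the transverse profile \cite{Baillie} and the fluctuations that grow as the roton softens \cite{Boudjemaa}. A local beyond-mean-field energy would shift $\varepsilon$ and $\tau$ by constants in the reduced equations, but it can invalidate the global bound by stabilizing a supersolid. A strongly modulated state that remains stable above the boundary (\ref{eq:main}) near roton softening would therefore point to physics outside this model.

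\end{document}
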